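\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{twr}{Theorem}
\newtheorem{lem}[twr]{Lemma}
\newtheorem{coll}[twr]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Almost extremal Gr\"unbaum distance]{Almost extremal Gr\"unbaum distance far from the simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gordon, Litvak, Meyer and Pajor proved that the Gr\"unbaum distance $d_G$ between two convex bodies in $\R^n$ is at most $n$. Jim\'enez and Nasz\'odi conjectured that equality forces one of the bodies to be a simplex, and Kobos proved a stability version of this statement when one body is smooth. We show that the asymptotic form of the conjecture is false. For every $\varepsilon>0$ there is $\gamma>0$ such that, in all large dimensions, some convex body $K$ is at distance at least $(1-\varepsilon)n$ from the cube, although its asymmetry constant $s(K)$ is at most $n^{1-\gamma}$. In particular, $K$ is at distance at least $n^{\gamma}$ from the simplex. We also identify the source of this phenomenon. If $L$ is the unit ball of an $n$-dimensional subspace or quotient of a Banach space of non-trivial type, then $d_G(K,L)\leq Cn^{1-\gamma}s(K)^{\gamma}$ for every convex body $K$, with $C$ and $\gamma>0$ depending only on the space. Consequently, a Banach space has non-trivial type if and only if an almost extremal distance to its finite-dimensional quotients forces asymmetry proportional to the dimension.
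\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $n\geq 2$, and a \emph{convex body} is a compact convex subset of $\R^n$ with non-empty interior. If the origin is an interior point of a convex body $K$, then $\|\cdot\|_K$ denotes its gauge function and $K^\circ$ its polar body. We write $B_p^n$ for the unit ball of $\ell_p^n$, so that $B_\infty^n$ is the cube, and $S_n$ for an $n$-dimensional simplex.

The \emph{Gr\"unbaum distance} between convex bodies $K,L\subset\R^n$ is
$$d_G(K,L)=\inf\{|r| \ : \ L'\subset K\subset rL'+u\},$$
where $L'$ runs over the non-degenerate affine images of $L$ and $u\in\R^n$. Allowing only $r>0$ gives the \emph{Banach-Mazur distance} $d(K,L)$. The two distances agree when one of the bodies is centrally symmetric. The \emph{asymmetry constant} $s(K)$ is the smallest $r>0$ for which $-K$ is contained in a translate of $rK$. It lies in $[1,n]$, and it equals $n$ only for simplices (see \cite{grunbaum}). Directly from the definitions,
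\begin{equation}\label{asym}
s(K)\leq d_G(K,L)\,s(L).
\end{equation}

The largest Banach-Mazur distance is of order $n$ for symmetric bodies, by the theorems of John and Gluskin \cite{gluskin}. For arbitrary bodies it is of order $n$ up to logarithmic factors, by a theorem of Bizeul and Klartag \cite{bk} which improved an estimate of Rudelson \cite{rudelson}. We refer to \cite{ls} for a survey. For the Gr\"unbaum distance the maximum is known exactly.

\begin{twr}[Gordon, Litvak, Meyer, Pajor \cite{glmp}]
All convex bodies $K,L\subset\R^n$ satisfy $d_G(K,L)\leq n$. Equality holds if $K$ is a simplex and $L$ is centrally symmetric.
\end{twr}

Jim\'enez and Nasz\'odi \cite{jn} conjectured that every pair with $d_G(K,L)=n$ contains a simplex, and proved this when one of the bodies is smooth or strictly convex. Kobos confirmed the conjecture in the plane when one body is symmetric \cite{kobos2}, and obtained the following stability result.

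\begin{twr}[Kobos \cite{kobos}]\label{tkobos}
Let $L\subset\R^n$ be a smooth convex body. There is an explicit function $r_L$, with $r_L(\varepsilon)\to0$ as $\varepsilon\to0$, such that for all sufficiently small $\varepsilon$ the inequality $d_G(K,L)\geq(1-\varepsilon)n$ implies $d(K,S_n)\leq 1+40n^3r_L(\varepsilon)$.
\end{twr}

This estimate is informative only when $\varepsilon$ is polynomially small in $n$. It is natural to ask which pairs satisfy $d_G(K,L)\geq(1-\varepsilon)n$ when $\varepsilon$ is fixed and $n$ is large. If $L$ is symmetric, then by \eqref{asym} every body with $s(K)\geq(1-\varepsilon)n$ gives such a pair. For the Euclidean ball there are essentially no others, as the following recent result shows.

\begin{twr}[Brandenberg, Gonz\'alez Merino, Grundbacher \cite{bgg}]\label{tball}
Every convex body $K\subset\R^n$ satisfies $d(K,B_2^n)\leq\sqrt{n\,s(K)}$.
\end{twr}

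The asymptotic form of the conjecture of Jim\'enez and Nasz\'odi would therefore say that a pair at distance $(1-o(1))n$ always contains a body of asymmetry $(1-o(1))n$. Our main result shows that this is false, by a wide margin, already when one of the bodies is the cube.

\begin{twr}\label{main}
There is an absolute constant $\delta_0>0$ with the following property. For every $0<\delta\leq\delta_0$ and every $n\geq2$ there is a convex body $K\subset\R^n$ such that
$$d_G(K,B_\infty^n)\geq\Big(1-6\delta\log\frac1\delta\Big)n\qquad\text{and}\qquad s(K)\leq e^{1/\delta^2}\,n^{1-\delta}.$$
\end{twr}

These bodies are far from the simplex, and they are much closer to the ball than to the cube.

\begin{coll}\label{far}
\begin{enumerate}
\item Let $0<\varepsilon<1$ and $\gamma=c\varepsilon/\log(2/\varepsilon)$, where $c>0$ is an absolute constant. For all sufficiently large $n$ there is a convex body $K\subset\R^n$ with $d_G(K,B_\infty^n)\geq(1-\varepsilon)n$ and
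$$s(K)\leq n^{1-\gamma},\qquad d_G(K,S_n)\geq n^{\gamma},\qquad d(K,B_2^n)\leq n^{1-\gamma/2}.$$
\item There are convex bodies $K_n\subset\R^n$ with $d_G(K_n,B_\infty^n)=(1-o(1))n$ and $s(K_n)=o(n)$. In particular $d_G(K_n,S_n)\to\infty$.
\end{enumerate}
\end{coll}

Thus there are asymptotically extremal pairs in which both bodies are far from the simplex. Theorem \ref{main} does not contradict the exact conjecture, which we leave open.

Next we ask which bodies can play the role of the cube. Recall that a Banach space $X$ has \emph{type} $p\in(1,2]$ with constant $T$ if
$$\E\Big\|\sum_i\epsilon_ix_i\Big\|\leq T\Big(\sum_i\|x_i\|^p\Big)^{1/p}$$
for all finite sequences $(x_i)$ in $X$, where the $\epsilon_i$ are independent random signs. The space has \emph{non-trivial type} if this holds for some $p>1$ and some $T$. Every uniformly smooth or uniformly convex space has non-trivial type, but the property is isomorphic, so the bodies in the next theorem may well be polytopes.

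\begin{twr}\label{type}
Let $X$ be a Banach space of non-trivial type. There are constants $C,\gamma>0$, depending only on $X$, such that if $L$ is the unit ball of an $n$-dimensional subspace or quotient of $X$, then every convex body $K\subset\R^n$ satisfies
$$s(K)\leq d_G(K,L)\leq C\,n^{1-\gamma}s(K)^{\gamma}.$$
\end{twr}

The absence of logarithmic factors is essential here: it means that the distance is of order $n$ exactly when the asymmetry is. Together, the two theorems give a characterization.

\begin{coll}\label{dich}
Let $X$ be an infinite-dimensional Banach space. In what follows $n$ is arbitrary, $L$ is the unit ball of any $n$-dimensional quotient of $X$, and $K\subset\R^n$ is any convex body. The following conditions are equivalent.
\begin{enumerate}
\item $X$ has non-trivial type.
\item For every $\varepsilon>0$ there is $c>0$ such that $d_G(K,L)\geq\varepsilon n$ implies $s(K)\geq cn$.
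\item There is $c>0$ such that $d_G(K,L)\geq(1-c)n$ implies $s(K)\geq cn$.
\end{enumerate}
\end{coll}

Let us describe the construction behind Theorem \ref{main}. We take $p$ slightly larger than $1$, and cut the positive part of $B_p^n$ by a number of random half-spaces proportional to $n$. Their normals are small perturbations of totally skewed $p$-stable vectors. A totally skewed $p$-stable variable is almost bounded from below, and for this reason the cuts hardly change the difference body. Nevertheless, they are enough to keep every large parallelotope out of the body.

Random polytopes have been used for lower bounds on the Banach-Mazur distance since the work of Gluskin \cite{gluskin}. Stable variables were used by Johnson and Schechtman \cite{js} to embed $\ell_p^n$ into $\ell_1^{Cn}$, and, with $p$ tending to $1$, by Bourgain and Rosenthal \cite{br} to construct exotic subspaces of $L_1$. The proof of Theorem \ref{type} follows the method of random orthogonal factorization (see \cite{bg,dmt,rudelson,bk}), applied to positions which interpolate between known ones.

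The paper is organized as follows. Section \ref{stable} collects the properties of stable variables that we need, and the body $K$ is constructed in Section \ref{cutting}. In Section \ref{positions} we prepare the positions used for Theorem \ref{type}. The main results are proved in Section \ref{proofs}, and Section \ref{remarks} contains some open problems.

\section{Totally skewed stable variables}\label{stable}

In this section and the next one, $\delta>0$ is smaller than a suitable absolute constant (in particular $\delta\leq\frac18$), and $n\geq\delta^{-4}$. We put
$$p=\frac1{1-\delta},\qquad q=\frac1\delta,\qquad \Lambda=\delta^{-1/\delta},\qquad M=(4\delta^{-5})^{\delta}.$$
Thus $\frac1p+\frac1q=1$ and $M=1+5\delta\log\frac1\delta+O(\delta)$, so we may assume that $1\leq M\leq2$. Inequalities between vectors, as well as the positive and negative parts $x_+,x_-\geq0$ of a vector $x$, are understood coordinatewise. Let
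$$P=\{x\in\R^n \ : \ x\geq0,\ \|x\|_p\leq1\},\qquad \nu(b)=\max\{\|b_+\|_p,\|b_-\|_p\}.$$
Note that $b/\nu(b)\in P-P$ for $b\neq0$.

Let $Y$ be a totally skewed $p$-stable random variable with $\E Y=0$, normalized so that
\begin{equation}\label{laplace}
\E e^{-tY}=e^{t^p/p}\qquad\text{for } t\geq0
\end{equation}
(see \cite[Proposition 1.2.12]{st}). If $Y_1,\dots,Y_k$ are independent copies of $Y$ and $x_1,\dots,x_k\geq0$, then $\sum x_iY_i$ has the same distribution as $\|x\|_pY$.

\begin{lem}\label{scalar}
The variable $Y$ satisfies:
\begin{enumerate}
\item $\E Y_-^q\leq q$ and $\E\exp\big(Y_-^q/(2q)\big)\leq2$;
\item $\E(|Y|-\Lambda)_+\leq2\delta$;
\item $2-4\delta\leq\E|Y|\leq2$.
\end{enumerate}
\end{lem}

\begin{proof}
For $u>0$, Markov's inequality and \eqref{laplace} with $t=u^{q-1}$ give $\PP(Y\leq-u)\leq e^{-u^q/q}$. Hence $Y_-^q/q$ is stochastically dominated by a standard exponential variable, which proves (1).

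For all real $x$ we have $e^{-x}-1+x\geq(|x|-1)_+$. Substituting $x=Y/\Lambda$ and taking expectations, we obtain
$$\Lambda^{-1}\,\E(|Y|-\Lambda)_+\leq e^{\Lambda^{-p}/p}-1\leq2\Lambda^{-p}.$$
Since $\Lambda^{1-p}\leq\Lambda^{-\delta}=\delta$, part (2) follows.

By analytic continuation of \eqref{laplace}, for $t>0$ we have $\E e^{-itY}=e^{-wt^p}$, where $w=p^{-1}e^{-i\pi(1-p/2)}$ has positive real part. Therefore
$$\E|Y|=\frac2\pi\operatorname{Re}\int_0^\infty\frac{1-e^{-wt^p}}{t^2}\,dt=\frac2\pi\,\Gamma\Big(1-\frac1p\Big)\operatorname{Re}w^{1/p}=\frac{2(1-\delta)^{1-\delta}}{\Gamma(1-\delta)}.$$
In the last step we used $\operatorname{Re}w^{1/p}=p^{-1/p}\sin(\pi/p)$ and the reflection formula. As $1\leq\Gamma(1-\delta)\leq(1-\delta)^{-1}$, this gives (3).
\end{proof}

Let $\xi$ be a random vector in $\R^n$ whose coordinates are independent copies of $Y$. Let $k$ be independent of $\xi$ and uniformly distributed in $\{1,\dots,n\}$. We define
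$$\zeta=\xi+he_k,\qquad\text{where } h=\delta n^{1/p}.$$
The term $he_k$ will later allow us to repair the few violated constraints. Its average effect is small, since H\"older's inequality gives
\begin{equation}\label{helper}
\E|\langle b,he_k\rangle|=\frac hn\|b\|_1\leq\delta\|b\|_p\qquad\text{for } b\in\R^n.
\end{equation}
We also use the truncation $\varphi(t)=\min\{t_+,2\Lambda\}$.

\begin{lem}\label{vector}
The vector $\zeta$ satisfies:
\begin{enumerate}
\item $\E\,\varphi(|\langle b,\zeta\rangle|)\geq2-10\delta$ whenever $\nu(b)=1$;
\item $\E\,\varphi(M+\langle z,\zeta\rangle)\leq M+2\delta$ whenever $z\in P$;
\item $\E\|\zeta\|_q\leq6n^{1/p}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The variable $\langle b,\xi\rangle$ is distributed as $\alpha Y-\beta Y'$, where $Y'$ is an independent copy of $Y$, $\alpha=\|b_+\|_p$ and $\beta=\|b_-\|_p$. One of the numbers $\alpha,\beta$ equals $1$, so Jensen's inequality gives $\E|\alpha Y-\beta Y'|\geq\E|Y|\geq2-4\delta$. Moreover,
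$$(|\alpha Y-\beta Y'|-2\Lambda)_+\leq(|Y|-\Lambda)_++(|Y'|-\Lambda)_+,$$
so the truncation lowers the expectation by at most $4\delta$. Finally, $\varphi$ is $1$-Lipschitz and $\|b\|_p\leq2$. By \eqref{helper}, passing from $\xi$ to $\zeta$ costs at most $2\delta$.

(2) Now $\langle z,\xi\rangle$ is distributed as $\alpha Y$ with $0\leq\alpha\leq1$. Since $M^q=4\delta^{-5}$,
$$\E(M+\alpha Y)_+=M+\E(\alpha Y_--M)_+\leq M+\frac{\E Y_-^q}{M^{q-1}}\leq M+\frac{M\delta^4}4\leq M+\delta.$$
It remains to apply \eqref{helper}.

(3) For a fixed vector of signs $\epsilon$ we have $\E|\langle\epsilon,\xi\rangle|\leq2n^{1/p}\,\E|Y|\leq4n^{1/p}$. Averaging over $\epsilon$ and using Khintchine's inequality, we get $\E\|\xi\|_2\leq4\sqrt2\,n^{1/p}$. Hence $\E\|\zeta\|_q\leq\E\|\zeta\|_2\leq(4\sqrt2+\delta)n^{1/p}$.
\end{proof}

\section{Cutting by random half-spaces}\label{cutting}

We fix three more parameters:
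$$N=\big\lceil e^{1/\delta^2}\big\rceil\, n,\qquad m=\lceil\delta^4n\rceil,\qquad R=\frac{24\Lambda}{\delta}.$$
Observe that $m\leq2\delta^4n$ and $(4qn/m)^\delta\leq M$. Let $(\xi_i,k_i)$, $1\leq i\leq N$, be independent copies of $(\xi,k)$, and let $\zeta_i=\xi_i+he_{k_i}$.

\begin{lem}\label{sample}
With positive probability the following three conditions hold simultaneously.
\begin{enumerate}
\item Every set $I\subset\{1,\dots,N\}$ with $1\leq|I|\leq m$ satisfies
$$\Big\|\Big(\sum_{i\in I}\xi_i\Big)_-\Big\|_q\leq|I|^{1/p}(4qn)^\delta.$$
\item For all $b\in\R^n$ and $t\in\R$,
$$\Big|\frac1N\,\big|\{i:\langle b,\zeta_i\rangle>t\}\big|-\PP(\langle b,\zeta\rangle>t)\Big|\leq\frac\delta\Lambda.$$
\item At most $\delta N/\Lambda$ indices $i$ satisfy $\|\zeta_i\|_q>Rn^{1/p}$.
\end{enumerate}
\end{lem}

\begin{proof}
We show that each condition fails with probability at most $\frac14$.

For a fixed $I$, the coordinates of $|I|^{-1/p}\sum_{i\in I}\xi_i$ are independent copies $Y_1,\dots,Y_n$ of $Y$. By Lemma \ref{scalar}(1),
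$$\PP\Big(\sum_{j=1}^n(Y_j)_-^q>4qn\Big)\leq2^ne^{-2n}.$$
For small $\delta$, the number of admissible sets $I$ is at most
$$(eN/m)^m\leq\exp\Big(2\delta^4n\log\big(e\delta^{-4}\lceil e^{1/\delta^2}\rceil\big)\Big)\leq e^n.$$
So (1) fails with probability at most $(2/e)^n\leq\frac14$.

For (2) we use the uniform law of large numbers \cite[Theorem 8.3.23]{vershynin}. It states that, on a class of sets of VC-dimension $v$, the expected maximal difference between a probability measure and the empirical measure of $N$ independent samples is at most $C\sqrt{v/N}$. Half-spaces of $\R^n$ have VC-dimension $n+1$. The expected supremum of the left-hand side in (2) is thus at most $2Ce^{-1/(2\delta^2)}$. For small $\delta$ this is less than $\delta/(4\Lambda)$, and Markov's inequality applies.

By Lemma \ref{vector}(3), the expected number of indices in (3) is at most $6N/R=\delta N/(4\Lambda)$. We use Markov's inequality once more.
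\end{proof}

From now on we fix a realization satisfying Lemma \ref{sample}. Let $G$ be the set of indices $i$ with $\|\zeta_i\|_q\leq Rn^{1/p}$, and define
\begin{equation}\label{body}
K=\{x\in P \ : \ \langle x,\zeta_i\rangle\geq-M\text{ for all }i\in G\}.
\end{equation}
This is a convex body, since it contains all points of $P$ close to the origin. A point of $P$ may violate some of the constraints in \eqref{body}. The next lemma shows that all its violations can be compensated by a short non-negative vector.

\begin{lem}\label{repair}
For every $x\geq0$ there is a vector $x'\geq0$ such that $\|x'\|_p\leq\delta\|x\|_p$ and
$$\langle x,\xi_i\rangle+h\langle x',e_{k_i}\rangle\geq-M\|x\|_p\qquad\text{for all }1\leq i\leq N.$$
\end{lem}

\begin{proof}
We may assume that $\|x\|_p=1$. Put $t_i=-\langle x,\xi_i\rangle$, and relabel the indices so that $t_1\geq t_2\geq\dots\geq t_N$. For $j\leq m$, H\"older's inequality and Lemma \ref{sample}(1) give
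$$jt_j\leq\sum_{i\leq j}t_i\leq\Big\langle x,\Big(\sum_{i\leq j}\xi_i\Big)_-\Big\rangle\leq j^{1/p}(4qn)^\delta.$$
Hence $t_j\leq M(m/j)^\delta$ for $j\leq m$. In particular, $t_i\leq M$ for all $i\geq m$.

Let the $l$-th coordinate of $x'$ be $h^{-1}\max\{(t_i)_+ : i\leq m,\ k_i=l\}$, where the maximum of the empty set is $0$. The required inequality then holds both for $i\leq m$ and for $i>m$. Since $\delta p=p-1$,
$$h^p\|x'\|_p^p\leq M^p\sum_{j\leq m}\Big(\frac mj\Big)^{p-1}\leq\frac{M^pm}{2-p}\leq4M^p\delta^4n.$$
As $M\leq2$ and $4/p\geq3$, we conclude that $\|x'\|_p\leq4M\delta^{4/p-1}\leq8\delta^2\leq\delta$.
\end{proof}

By iterating Lemma \ref{repair} we find that $K$ has almost the same difference body as $P$.

\begin{lem}\label{difference}
Let $\lambda=\frac{1+\delta}{1-\delta}$. For all $u,v\in P$ there is a vector $w\geq0$ such that $u+w\in\lambda K$ and $v+w\in\lambda K$. In particular, $P-P\subset\lambda(K-K)$.
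\end{lem}

\begin{proof}
In the notation of Lemma \ref{repair}, define $u_0=u$, $v_0=v$, $u_{l+1}=u_l'$ and $v_{l+1}=v_l'$. Then $\|u_l\|_p,\|v_l\|_p\leq\delta^l$. Put $w=\sum_{l\geq1}(u_l+v_l)$. We have $u+w\geq0$ and $\|u+w\|_p\leq1+\frac{2\delta}{1-\delta}=\lambda$. Since all the vectors involved are non-negative, for every $i$
\begin{align*}
\langle u+w,\zeta_i\rangle&\geq\sum_{l\geq0}\big(\langle u_l,\xi_i\rangle+h\langle u_{l+1},e_{k_i}\rangle\big)+\sum_{l\geq1}\big(\langle v_l,\xi_i\rangle+h\langle v_{l+1},e_{k_i}\rangle\big)\\
&\geq-M\Big(\sum_{l\geq0}\delta^l+\sum_{l\geq1}\delta^l\Big)=-\lambda M.
\end{align*}
Thus $u+w\in\lambda K$. The argument for $v+w$ is symmetric.
\end{proof}

\section{Positions of convex bodies}\label{positions}

This section is independent of the previous two, and the letters used there are now released. We write $B=B_2^n$, and $g$ denotes a standard Gaussian vector in $\R^n$. For a bounded set $S$ let
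$$w(S)=\E\sup_{x\in S}\langle x,g\rangle,\qquad \rho(S)=\sup_{x\in S}\|x\|_2.$$
Thus $w(K^\circ)=\E\|g\|_K$. By Jensen's inequality, if $f$ is convex, then $\E f(\Sigma^{1/2}g)$ is non-decreasing in the positive definite matrix $\Sigma$. We refer to this fact as \emph{monotonicity}.

Suppose that $K$ is \emph{isotropic}, that is, the uniform measure on $K$ has mean zero and identity covariance. Then $B\subset K\subset(n+1)B$ and
\begin{equation}\label{iso}
w(K^\circ)\leq C\log n,\qquad w(K)\leq Cn\log^2n.
\end{equation}
The first estimate is due to Bizeul and Klartag \cite{bk} and the second to E.~Milman \cite{emilman}. All these facts are recorded in \cite[Section 1]{bk}. We interpolate between the isotropic position and a position realizing the distance to the ball.

\begin{lem}\label{posK}
Let $K\subset\R^n$ be a convex body and let $0<t\leq\frac12$. There is an affine image $K'$ of $K$ such that $B\subset K'$ and
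$$\rho(K')\leq4n^{1-t/2}s(K)^{t/2},\qquad w(K'^\circ)\leq Cn^t\log n,\qquad w(K')\leq Cn^{1+t}\log^2n,$$
where $C$ is an absolute constant.
\end{lem}

\begin{proof}
We may assume that $K$ is isotropic. Put $r=\sqrt{n\,s(K)}\leq n$. By Theorem \ref{tball} there are a positive definite matrix $A$ and vectors $c,c'$ such that $c+AB\subset K\subset c'+rAB$. Comparing the difference bodies, we see that the eigenvalues of $A$ lie in $[1/n,n+1]$. Let $K'=A^{-t}(K-tc)$.

Since $a^t\leq1-t+ta$ for $a>0$, we have
$$A^tB\subset\big((1-t)I+tA\big)B\subset(1-t)B+tAB\subset K-tc,$$
so $B\subset K'$. Every $x\in K-tc$ belongs to $K-K$. By H\"older's inequality in an eigenbasis of $A$,
$$\|A^{-t}x\|_2\leq\|x\|_2^{1-t}\|A^{-1}x\|_2^t\leq2(n+1)^{1-t}r^t,$$
which gives the bound for $\rho(K')$. Finally, $(1-t)K\subset K-tc$, and so monotonicity yields
$$w(K'^\circ)\leq2\,\E\|A^tg\|_K\leq2(n+1)^tw(K^\circ),\qquad w(K')=w(A^{-t}K)\leq n^tw(K).$$
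It remains to use \eqref{iso}.
\end{proof}

Now let $X$ be a Banach space of non-trivial type. By Pisier's theorem \cite{pisier}, $X$ is $K$-convex and $X^*$ has non-trivial type as well. Fix $p>1$ and $T$ such that both $X$ and $X^*$ have type $p$ with constant $T$. The type and $K$-convexity constants do not increase when we pass to subspaces or quotients. We put $\theta=\min\{1-\frac1p,\frac14\}$.

\begin{lem}\label{posL}
Let $L$ be the unit ball of an $n$-dimensional subspace or quotient of $X$. There is a linear image $L'$ of $L$ such that
$$w(L'),\,w(L'^\circ)\leq C\sqrt n\qquad\text{and}\qquad\rho(L'),\,\rho(L'^\circ)\leq2n^{1/2-\theta},$$
where $C$ depends only on $X$.
\end{lem}

\begin{proof}
For a positive definite matrix $\Sigma$ write $\ell(\Sigma)=\E\|\Sigma^{1/2}g\|_L$ and $\ell^*(\Sigma)=\E\|\Sigma^{1/2}g\|_{L^\circ}$. Both functionals are monotone and subadditive. By the theorem of Figiel and Tomczak-Jaegermann \cite{ftj}, some linear image of $L$ has $\ell(I)\,\ell^*(I)$ at most $n$ times the $K$-convexity constant, up to an absolute factor. We may therefore assume that $\ell(I),\ell^*(I)\leq C\sqrt n$.

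Let $\Sigma_1^{1/2}B$ be the ellipsoid of minimal volume containing $L$. By John's theorem, $\Sigma_1$ is a positive combination of matrices $u_i\otimes u_i$, where $\|u_i\|_L=\|\Sigma_1^{-1/2}u_i\|_2=1$. By the sparsification theorem of Batson, Spielman and Srivastava \cite{bss}, there are weights $c_i\geq0$, at most $4n$ of them non-zero, such that $\Sigma_1\preceq\sum c_i\,u_i\otimes u_i\preceq9\Sigma_1$. In particular $\sum c_i\leq9n$. If $g_i$ are independent standard Gaussian variables, then monotonicity and the type inequality give
$$\ell(\Sigma_1)\leq\E\Big\|\sum\sqrt{c_i}\,g_iu_i\Big\|_L\leq T\Big(\sum c_i^{p/2}\Big)^{1/p}\leq6Tn^{1/p}\leq6Tn^{1-\theta}.$$
Let $\Sigma_2^{1/2}B$ be the ellipsoid of maximal volume contained in $L$, so that $L\subset\sqrt n\,\Sigma_2^{1/2}B$. The same argument for $L^\circ$ shows that $\ell^*(\Sigma_2^{-1})\leq6Tn^{1-\theta}$.

Put $\kappa=n^{1-2\theta}$ and define $\Sigma$ by
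$$\Sigma^{-1}=(I+\kappa^{-1}\Sigma_1)^{-1}+\kappa^{-1}\Sigma_2^{-1}.$$
Then $\Sigma\preceq I+\kappa^{-1}\Sigma_1$ and $\Sigma^{-1}\preceq I+\kappa^{-1}\Sigma_2^{-1}$. Hence both $\ell(\Sigma)$ and $\ell^*(\Sigma^{-1})$ are at most $(C+6T)\sqrt n$. Moreover $\Sigma\preceq\kappa\Sigma_2$, so $\Sigma^{1/2}B\subset\sqrt\kappa\,L$. For $x\in L$ we have
$$\langle\Sigma^{-1}x,x\rangle\leq\kappa\langle\Sigma_1^{-1}x,x\rangle+\kappa^{-1}\langle\Sigma_2^{-1}x,x\rangle\leq\kappa+\frac n\kappa\leq2\kappa,$$
because $\theta\leq\frac14$. Thus $L'=\Sigma^{-1/2}L$ has all the required properties.
\end{proof}

\section{Proofs of the main results}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
If $n<\delta^{-4}$, then $n\leq e^{1/\delta^2}n^{1-\delta}$, and we may take the simplex. Assume that $n\geq\delta^{-4}$. We use the notation of Sections \ref{stable} and \ref{cutting}, and we let $K$ be the body \eqref{body}.

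We first estimate the asymmetry. Lemma \ref{difference}, applied with $u=v=n^{-1/p}(1,\dots,1)$, gives a point $y\in K$ all of whose coordinates are at least $\lambda^{-1}n^{-1/p}$. Let $t=(2Rn^{1/p})^{-1}$ and $x\in K$. The coordinates of $x$ lie in $[0,1]$ and $R\geq\lambda$. Hence $0\leq\frac y2-tx\leq y$, so that $\frac y2-tx\in P$. For $i\in G$,
$$\Big\langle\frac y2-tx,\zeta_i\Big\rangle\geq-\frac M2-t\|\zeta_i\|_q\geq-\frac M2-\frac12\geq-M.$$
This shows that $\frac y2-tK\subset K$. Therefore, for small $\delta$,
$$s(K)\leq2Rn^{1/p}=48\,\delta^{-1-1/\delta}\,n^{1-\delta}\leq e^{1/\delta^2}n^{1-\delta}.$$

We turn to the distance from the cube. Suppose that
$$z+\Pi\subset K\subset z'+r\Pi,\qquad\text{where }\Pi=\sum_{j=1}^n[-b_j,b_j],$$
the vectors $b_1,\dots,b_n$ form a basis, and $r>0$. Put $\hat b_j=b_j/\nu(b_j)$. By Lemma \ref{difference},
$$\hat b_j\in P-P\subset\lambda(K-K)\subset2\lambda r\,\Pi.$$
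Since $b_j$ lies on the boundary of $\Pi$, it follows that $\nu(b_j)\geq(2\lambda r)^{-1}$. Thus $\nu(b_j)\geq\tau/n$ for every $j$, where
$$\tau=\min\Big\{1,\frac n{2\lambda r}\Big\}.$$
On the other hand, the inclusion $z+\Pi\subset K$ implies that $z\in P$ and
$$\sum_{j=1}^n|\langle b_j,\zeta_i\rangle|\leq M+\langle z,\zeta_i\rangle\qquad\text{for }i\in G.$$
Consider the numbers
$$a_i=\frac\tau n\sum_{j=1}^n\varphi\big(|\langle\hat b_j,\zeta_i\rangle|\big),\qquad1\leq i\leq N.$$
They are all at most $2\Lambda$, and for $i\in G$ we also have $a_i\leq M+\langle z,\zeta_i\rangle$. Hence $a_i\leq\varphi(M+\langle z,\zeta_i\rangle)$ for $i\in G$, and Lemma \ref{sample}(3) yields
\begin{equation}\label{average}
\frac1N\sum_{i=1}^Na_i\leq\frac1N\sum_{i=1}^N\varphi(M+\langle z,\zeta_i\rangle)+2\delta.
\end{equation}

We now replace the averages in \eqref{average} by expectations. We have $\varphi(x)=\int_0^{2\Lambda}\mathbf 1_{\{x>t\}}\,dt$. So, by Lemma \ref{sample}(2), for every affine function $f$ on $\R^n$ the average of $\varphi(f(\zeta_i))$ differs from $\E\,\varphi(f(\zeta))$ by at most $2\delta$. Since $\varphi(|x|)=\varphi(x)+\varphi(-x)$, the corresponding error for $\varphi(|f|)$ is at most $4\delta$. These bounds are uniform in $f$, so they apply to $z$ and to the vectors $\hat b_j$, although these depend on the sample. Combining them with \eqref{average} and Lemma \ref{vector}, we arrive at
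$$\tau(2-14\delta)\leq M+6\delta.$$
For small $\delta$ this forces $\tau<1$. Hence $\tau=n/(2\lambda r)$, and
$$\frac rn\geq\frac{1-7\delta}{\lambda(M+6\delta)}=1-5\delta\log\frac1\delta-O(\delta)\geq1-6\delta\log\frac1\delta.$$
The cube is centrally symmetric, so $d_G(K,B_\infty^n)=d(K,B_\infty^n)$, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{far}]
For (1), apply Theorem \ref{main} with $\delta=2\gamma$. If $c$ is small enough, then $\delta\leq\delta_0$ and $6\delta\log\frac1\delta\leq\varepsilon$. For large $n$ we have $e^{1/\delta^2}\leq n^\gamma$, so $s(K)\leq n^{1-\gamma}$. The other two estimates follow from \eqref{asym}, which gives $d_G(K,S_n)\geq n/s(K)$, and from Theorem \ref{tball}.

For (2), take $\delta=(\log n)^{-1/4}$ for large $n$. Then $s(K_n)\leq n\exp\big((\log n)^{1/2}-(\log n)^{3/4}\big)=o(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{type}]
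The lower bound is \eqref{asym}. For the upper bound we use Chevet's inequality for a uniformly distributed orthogonal matrix $U$ (see \cite{bg,dmt,tomczak}). If $S,S'\subset\R^n$ are bounded sets containing the origin, then
$$\E\sup_{x\in S,\ y\in S'}\langle Ux,y\rangle\leq\frac C{\sqrt n}\big(\rho(S)\,w(S')+\rho(S')\,w(S)\big).$$
This is usually stated for symmetric convex bodies. The general case follows by passing to the convex hull of $S\cup-S$, which preserves $\rho$ and at most doubles $w$.

Let $t=\theta/3$, and let $K'$ and $L'$ be given by Lemmas \ref{posK} and \ref{posL}. Define
$$a=\sup_{x\in K',\ y\in L'^\circ}\langle Ux,y\rangle,\qquad b=\sup_{x\in K'^\circ,\ y\in L'}\langle Ux,y\rangle.$$
Then $UK'\subset aL'$ and $L'\subset b\,UK'$, so $d(K,L)\leq ab$. With constants depending only on $X$, we have
\begin{align*}
\E a&\leq C\big(n^{1-t/2}s(K)^{t/2}+n^{1-\theta+t}\log^2n\big)\leq C'n^{1-t/2}s(K)^{t/2},\\
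\E b&\leq C\big(1+n^{t-\theta}\log n\big)\leq C'.
\end{align*}
By Markov's inequality, some $U$ satisfies both $a\leq3\,\E a$ and $b\leq3\,\E b$. This proves the theorem with $\gamma=\theta/6$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dich}]
Theorem \ref{type} shows that (1) implies (2), and (2) clearly implies (3).

Suppose that (1) fails. Then $X^*$ does not have non-trivial type either. By a theorem of Pisier (see \cite{pisier}), $X^*$ contains almost isometric copies of $\ell_1^n$ for every $n$. The dual of a finite-dimensional subspace of $X^*$ is a quotient of $X$. Hence $X$ has $n$-dimensional quotients whose unit balls $L_n$ satisfy $d(L_n,B_\infty^n)\leq1+\frac1n$. For the bodies $K_n$ from Corollary \ref{far}(2) we obtain
$$d_G(K_n,L_n)=d(K_n,L_n)\geq\frac{d(K_n,B_\infty^n)}{1+1/n}=(1-o(1))n,$$
while $s(K_n)=o(n)$. Thus (3) fails.
\end{proof}

\section{Concluding remarks}\label{remarks}

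The conjecture of Jim\'enez and Nasz\'odi on the exact equality $d_G(K,L)=n$ remains open. Corollary \ref{far} restricts the form that a quantitative solution can take. In any stability estimate valid for all pairs, the admissible relative error $\varepsilon$ must tend to $0$ with the dimension, even if the conclusion is only that one of the bodies has asymmetry at least $cn$. The same is true within the class of smooth bodies considered in Theorem \ref{tkobos}. Indeed, $d(B_p^n,B_\infty^n)\leq n^{1/p}$, so the cube in Corollary \ref{far}(2) may be replaced by $B_{p_n}^n$ whenever $p_n/\log n\to\infty$. By Theorem \ref{type}, this is impossible for a fixed $p\in(1,\infty)$.

We do not know the best exponent in Corollary \ref{far}(1). Some power of $n$ in the asymmetry is unavoidable. For example, $d(K,K-K)\leq s(K)$, and the estimate of Giannopoulos \cite{giannopoulos} for symmetric bodies gives $d(K,B_\infty^n)\leq Cn^{5/6}s(K)$. It seems plausible that the conjecture survives on the logarithmic scale, in the sense that $d_G(K,L)=(1-o(1))n$ implies $\max\{s(K),s(L)\}=n^{1-o(1)}$.

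Finally, it would be interesting to know whether, under the assumptions of Theorem \ref{type}, a distance of $(1-o(1))n$ forces $s(K)=(1-o(1))n$, as it does for the Euclidean ball. Our argument gives only $s(K)\geq cn$.

\end{document}
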